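\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\vr}{\varrho}
\newcommand{\IA}{\mathit{IA}}

\title{Asymptotically optimal control for a multiclass many-server queue with general service times in the moderate deviation and diffusion regimes}
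\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pool of $n$ servers, shared by several customer classes with finite buffers, is considered in heavy traffic. Scheduling and admission are controlled, and service is nonpreemptive. Each class has its own service time distribution, of which only a density and a finite mean are required. The main result is that, at every moderate deviation scale, the optimal risk-sensitive cost converges to the value of a differential game with Volterra dynamics, and a policy built from this game is asymptotically optimal. The same proof applies at the Halfin--Whitt diffusion scale, to both risk-sensitive and expected costs. For linear holding costs, large buffers, expensive rejections and sufficient load, the game is solved in closed form. The solution is a time-dependent priority rule, determined by a nonlinear renewal equation.
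\end{abstract}

\section{Introduction}

The study of queueing control problems (QCPs) in the moderate deviation (MD) heavy traffic regime was initiated by Atar and Biswas \cite{AB}. Atar and Cohen \cite{AC1,AC2} carried it to a model that has no pathwise solution: a multiclass queue with one server and finite buffers, where scheduling and admission are controlled under a risk-sensitive (RS) cost. They proved that the optimal cost converges to the value of a differential game (DG), and derived from the game an asymptotically optimal (AO) policy. One attraction of the MD regime, in these papers and in \cite{AS}, is that it accommodates general service times. Here we take up the problem of \cite{AC2} for a pool of $n$ servers, a setting in which general service times have long been an obstacle to control theory.

Many-server queues in heavy traffic go back to Halfin and Whitt \cite{HW}. For a fixed policy, general service times are well understood. Diffusion limits were obtained by Puhalskii and Reiman \cite{PR} for phase-type distributions, and by Reed \cite{Reed} and Kaspi and Ramanan \cite{KR} for general ones. Puhalskii \cite{Puh} studied moderate deviations of the single-class queue. Optimal control with general service times has been treated at the fluid scale \cite{AKS}. At finer scales the theory rests on exponential service. This is so for the diffusion scale results of Atar, Mandelbaum and Reiman \cite{AMR} and Harrison and Zeevi \cite{HZ}, for their ergodic and RS counterparts \cite{ABP,AP}, and for the MD result of Biswas \cite{Bis}. As far as we know, convergence of the optimal cost with general, class-dependent service times has not been proved at either the MD or the diffusion scale. We prove it at both.

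The difficulty is the following. With one fast server, a service time is infinitesimal on the time scale of the problem, and the state collapses to the scalar workload. With $n$ servers, a service time is comparable to the horizon. The ages of all customers in service affect the future, and the controller observes them. Thus there is no finite-dimensional state, and no free boundary problem of the kind solved in \cite{AC1}. Moreover, the control decides when each service begins, so the noise depends on the control.

The limit problem is nevertheless simple to state. Let $g_i$ and $\bar G_i$ be the density and the survival function of class-$i$ service times. Let $\xi$ be the scaled excess over $n$ of the number of servers that would be busy if nobody waited or was rejected. The controller selects queue lengths $Q_i(t)\in[0,D_i]$ and cumulative rejections $R_i(t)$, subject to
\begin{equation}\label{intro}
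\sum_i\Big[Q_i(t)-\int_0^tg_i(t-s)Q_i(s)ds+\int_{[0,t]}\bar G_i(t-s)dR_i(s)\Big]\ge\xi(t).
\end{equation}
Keeping a customer waiting frees a server now and occupies one later, and \eqref{intro} records both effects. In the MD regime, an opponent generates $\xi$ by perturbing the arrival rates and the age-dependent service completion rates, at a quadratic cost. (For the link between RS costs and games see \cite{Jac,Whi}.) At the diffusion scale, $\xi$ is Gaussian. As in \cite{AC2}, the interarrival distributions enter through two moments. The service distributions now enter in full.

It is argued in \cite{AC2} that MD games are often explicitly solvable, and this remains true to some extent here. For linear holding costs $h_i$, and under the conditions of Theorem \ref{th:explicit}, it is optimal to keep the whole queue, at time $t$, in a class that attains the minimum in
\begin{equation}\label{ren}
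y^*(t)=\min_i\Big\{h_i+\int_t^Tg_i(s-t)y^*(s)ds\Big\},\qquad t\in[0,T].
\end{equation}

The convergence proof consists of a lower and an upper bound. Both compare the QCP with one finite-stage game, whose noise consists of the revisions, during successive periods, of the forecast of $\xi$.

For the lower bound we show that these revisions are conditionally Gaussian to leading order, up to superexponentially small probabilities, under \emph{every} policy of bounded cost. Each customer contributes a centered Bernoulli variable to a revision. The control affects the sum of their variances only through the fluid limit of the times at which services begin. Since \eqref{intro} is linear, averaging an arbitrary policy over periods then produces a strategy for the finite-stage game.

For the upper bound, a strategy of that game is smoothed and implemented by \emph{holding levels}: a class may begin service only when its queue is at or above a prescribed level. The analysis of this policy uses the speed of the arrival stream, and needs no local estimate on the departure stream. This is why no regularity of the hazard rates is required.

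Several ingredients are borrowed. The comparison with an infinite-server queue is due to Reed \cite{Reed}, and the decomposition of the service noise builds on Krichagina and Puhalskii \cite{KP}. Noise indexed by age appears in \cite{KR}. Periodic review is the idea of Harrison \cite{Har}, and time discretization was used by Budhiraja and Ghosh \cite{BG} to prove convergence of values for networks of single servers. We work on a finite horizon, with finite buffers and no abandonment, and we do not obtain a rate of convergence.

Section \ref{s2} describes the model and states the results. Section \ref{s3} introduces the finite-stage game and proves the explicit solution. Sections \ref{s4} and \ref{s5} contain the lower bound and the AO policy, which together prove the main theorem. Auxiliary facts are collected in the Appendix.

\medskip
The following notation is used. For a vector $x$, $|x|=\sum_i|x_i|$, and $e_i$ are the unit vectors. For a function $\phi$, $\|\phi\|_T=\sup_{[0,T]}|\phi|$ and $\osc(\del,\phi)=\sup\{|\phi(t)-\phi(s)|:s,t\in[0,T],\,|t-s|\le\del\}$. We write $g*y(t)=\int_0^tg(t-s)y(s)ds$. Functions of time vanish at negative times, except for $\bar G_i$, which equals $1$ there. We set $0/0=0$. The letters $C$ and $c$ denote positive constants that depend neither on $n$ nor on the control.

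\section{Model and results}\label{s2}

\subsection{Model description}

There are $I$ classes, each with its own buffer, and $n$ identical servers. Fix a horizon $T>0$ and a sequence $b_n\ge1$ with $b_n/\sqrt n\to0$, such that either $b_n\to\infty$ or $b_n\equiv1$. Let $\ell_n=b_n\sqrt n$.

Class-$i$ customers arrive according to the renewal process
\[
A^n_i(t)=\sup\Big\{l\ge0:\sum_{k=1}^l\IA_i(k)\le\la_i^nt\Big\},
\]
where the $\IA_i(k)$ are positive and i.i.d., with mean $1$ and variance $\sigma_i^2>0$. Successive class-$i$ customers that begin service have i.i.d.\ service times with distribution function $G_i=1-\bar G_i$. A customer keeps one server until its service is complete.

At time zero the buffers are empty and at most $n$ customers are in service. Those of class $i$ have deterministic elapsed service times $a^n_{i,l}$, with $\bar G_i(a^n_{i,l})>0$. A customer with elapsed time $a$ has a service time distributed as $G_i$ conditioned to exceed $a$. All these random variables are mutually independent.

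\begin{assumption}\label{as}
(i) For some $u_0>0$, $\E e^{u_0\IA_i(1)}<\infty$ for all $i$.

(ii) Each $G_i$ has a density $g_i$ and a finite mean $1/\mu_i$.

(iii) There are $\la_i>0$ with $\sum_i\la_i/\mu_i=1$, such that $\tilde\la^n_i:=(\la_i^n-n\la_i)/\ell_n\to\tilde\la_i\in\R$.

(iv) The measures $n^{-1}\sum_l\delta_{a^n_{i,l}}$ converge weakly to $\la_i\bar G_i(a)da$, and the functions
\[
m_i^n(t)=\frac1{\ell_n}\Big(\sum_l\frac{\bar G_i(a^n_{i,l}+t)}{\bar G_i(a^n_{i,l})}-n\la_i\int_t^\infty\bar G_i(s)ds\Big)
\]
converge uniformly on $[0,T]$ to limits $m_i$.
\end{assumption}

This assumption is in force throughout. Part (iv) says that the system starts near its fluid equilibrium. It holds with $m_i=0$, for example, if the hazard rate is monotone and the ages are $\lfloor n\la_i/\mu_i\rfloor$ equally spaced quantiles of the density $\mu_i\bar G_i$.

Let $K^n_i(t)$ and $R^n_i(t)$ count the class-$i$ customers that begin service and that are rejected, respectively, during $(0,t]$. The queue lengths are $Q^n=A^n-R^n-K^n$. Let $X^n(t)$ be the number of busy servers, and set
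\[
\tilde A^n_i(t)=\frac{A^n_i(t)-\la^n_it}{\ell_n},\qquad \tilde Q^n=\frac{Q^n}{\ell_n},\qquad\tilde R^n=\frac{R^n}{\ell_n}.
\]
Fix $D\in(0,\infty)^I$ and let $\cX=\prod_i[0,D_i]$. Let $\cF_t$ be generated by the arrivals and the service completions up to time $t$, including the identities of the customers. A control $(K^n,R^n)$ is \emph{admissible} if it is produced by a measurable rule that determines it on $[0,t]$ from these observations, for each $t$, and if $\tilde Q^n(t)\in\cX$ and $X^n(t)\le n$ at all times. Idling is allowed.

We denote a customer's entry time into service by $\tau$ and its service time by $S$. For the initial customers, $\tau=-a^n_{i,l}$. Admissibility has the following consequence.

\begin{itemize}
\item[(P)] Fix $u\ge0$. List first the customers in service at time $u$, and then those that begin service in $(u,T]$, in order of entry. Condition on $\cF_u$, on all of $A^n$, and on the service times of an initial part of the list. Then the class $i$ and the entry time $\tau$ of the next customer are determined, and its service time is distributed as $G_i$ conditioned to exceed $u-\tau$.
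\end{itemize}

Indeed, an entry time cannot depend on service times that have not yet begun, and $\cF_u$ reveals about an unfinished service only that it is unfinished. The length of the list is at most $\bar N^n:=n+|A^n(T)|$.

Let $f:\cX\to\R_+$ be convex and Lipschitz, let $r\in(0,\infty)^I$, and define
\[
H(Q,R)=\int_0^Tf(Q(t))dt+r\cdot R(T),\qquad \cE_n[Y]=\frac1{b_n^2}\log\E e^{b_n^2Y}.
\]
We treat three criteria $\cJ_n$ at once:
\begin{itemize}
\item[(MD)] $b_n\to\infty$ and $\cJ_n=\cE_n$;
\item[(RS)] $b_n\equiv1$ and $\cJ_n=\cE_n$;
\item[(RN)] $b_n\equiv1$ and $\cJ_n=\E$, the risk-neutral case.
\end{itemize}
Write $H^n=H(\tilde Q^n,\tilde R^n)$. The value of the QCP is $V^n=\inf\cJ_n[H^n]$, the infimum being over admissible controls.

\subsection{The differential game and main results}

We first derive the relation that leads to the game. For a class-$i$ customer and $0\le u\le t$, let
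\[
\pi(u,t)=1_{\{\tau+S>u\}}\frac{\bar G_i(t-\tau)}{\bar G_i(u-\tau)}.
\]
This is the forecast, made at time $u$, that the customer has not left by time $t$. Let $N^n_i(t)$ count class-$i$ service completions in $(0,t]$. Summing over class-$i$ customers with $\tau\le t$, define
\begin{equation}\label{Gam}
\Gamma^n_i(t)=\sum(1-\pi(0,t))=n\la_i\int_0^t\bar G_i(s)ds-\ell_n\big(m^n_i(t)-m^n_i(0)\big)+g_i*K^n_i(t).
\end{equation}
The service noise is
\[
\Xi^n_i(t)=\Gamma^n_i(t)-N^n_i(t)=\sum\big(\pi(t,t)-\pi(0,t)\big),\qquad \tilde\Xi^n_i=\Xi^n_i/\ell_n .
\]
For $y:[0,T]\to\R^I$, put
\[
\cL y=\sum_i(y_i-g_i*y_i).
\]
Note that $\cL y\ge0$ if each $y_i$ is nonnegative and nondecreasing. Substitute $K^n=A^n-R^n-Q^n$ and \eqref{Gam} in $X^n=X^n(0)+|K^n|-|N^n|$. Using $\sum_i\la_i/\mu_i=1$, we get
\begin{equation}\label{bal}
\frac{X^n-n}{\ell_n}=\xi^n-\cL(\tilde Q^n+\tilde R^n),\qquad \xi^n:=m^n+\cL\tilde A^n+\sum_i\tilde\Xi^n_i.
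\end{equation}
Here
\[
m^n(t)=\sum_i\Big[m^n_i(t)+\tilde\la^n_i\int_0^t\bar G_i(s)ds\Big].
\]
The functions $m^n$ converge uniformly to a continuous function $m$. Moreover, $\xi^n(0)\le0$ and $m(0)\le0$.

Given a bounded Borel function $\xi$ on $[0,T]$, call $(Q,R)$ \emph{feasible for $\xi$} if $Q$ is Borel and $\cX$-valued, $R$ is $\R_+^I$-valued and nondecreasing, and $\cL(Q+R)\ge\xi$ on $[0,T]$. This is \eqref{intro}. By \eqref{bal}, $(\tilde Q^n,\tilde R^n)$ is feasible for $\xi^n$ under any admissible control.

Let $\HH$ be the Hilbert space $\prod_i\big(\R\times L^2(g_i(a)da)\big)$. For $t\ge0$, let $\kappa(t)\in\HH$ have $i$-th component
\[
\sqrt{\la_i}\,\Big(\sigma_i\bar G_i(t),\ \ a\mapsto\frac{\bar G_i(a+t)}{\bar G_i(a)}\Big).
\]
The first entry describes the effect, $t$ time units later, of an extra arrival. The second describes the effect of a missing departure at age $a$.

In case (MD), the maximizing player selects $w\in L^2([0,T];\HH)$, which generates
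\[
\xi(t)=m(t)+\int_0^t\langle\kappa(t-s),w(s)\rangle ds.
\]
A \emph{strategy} of the minimizing player assigns to each $w$ a pair $\alpha[w]$ that is feasible for $\xi$, in such a way that $\alpha[w]$ on $[0,t]$ depends only on $w$ on $[0,t]$. For a function $Y$ of $w$, let
\[
\cJ_\infty[Y]=\cE_\infty[Y]=\sup_w\big\{Y(w)-\tfrac12\|w\|_{L^2}^2\big\}.
\]

In cases (RS) and (RN), let $W$ be a cylindrical Wiener process on $\HH$, and let $\xi$ be the continuous version of
\[
\xi(t)=m(t)+\int_0^t\langle\kappa(t-s),dW(s)\rangle.
\]
A strategy $\alpha$ is then a pair $(Q,R)$ that is progressively measurable for the filtration of $W$ and a.s.\ feasible for $\xi$. Let $\cE_\infty[Y]=\log\E e^Y$. Set $\cJ_\infty=\cE_\infty$ in case (RS) and $\cJ_\infty=\E$ in case (RN).

In all three cases, define
\[
V=\inf_\alpha\cJ_\infty[H(\alpha)].
\]

\begin{theorem}\label{th:main}
In each of the cases (MD), (RS) and (RN), and for every $T>0$, $V$ is finite and
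\[
\lim_{n\to\infty}V^n=V.
\]
\end{theorem}

An AO policy is given in Theorem \ref{th:upper}. To state the explicit solution, let
\[
\Sigma(t,s)=\int_0^{t\wedge s}\langle\kappa(t-u),\kappa(s-u)\rangle du\ge0,\qquad \Sigma y(t)=\int_0^T\Sigma(t,s)y(s)ds.
\]
Equation \eqref{ren} has a unique bounded solution $y^*$, by contraction in an exponentially weighted norm. Let $i^*(t)$ be the smallest index that attains the minimum in it.

\begin{theorem}\label{th:explicit}
Consider case (MD) with $f(q)=h\cdot q$, where $0<h_i\le r_i/T$. Assume that $m+\frac12\Sigma y^*\ge0$ on $[0,T]$; this holds, in particular, if $m\ge0$. If $\min_iD_i$ is sufficiently large, then
\[
V=\int_0^Ty^*(t)\Big[m(t)+\frac12\Sigma y^*(t)\Big]dt.
\]
An optimal strategy keeps the smallest feasible queue, all of it in class $i^*(t)$, and makes no rejections as long as this queue does not exceed $\min_iD_i$.
\end{theorem}

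Near time $T$ this strategy selects a class with the smallest $h_i$, whatever the service rates. Hence it differs in general from the $c\mu$ rule. Corollary \ref{cor} implements it in the queueing model.

\section{Some properties of the game}\label{s3}

Fix $a_*,t_*>0$ such that $\sum_i\int_0^\infty e^{-a_*s}g_i(s)ds\le\frac12$ and $\min_i\bar G_i(t_*)\ge\frac12$, and put $c_0=2e^{a_*T}$. Multiplying by $e^{-a_*t}$ shows that, for bounded $\phi\ge0$ and a constant $x\ge0$,
\begin{equation}\label{gron}
\phi\le x+\sum_ig_i*\phi\ \text{ on }[0,T]\quad\text{implies}\quad\|\phi\|_T\le c_0x.
\end{equation}
Let $\omega$ be nondecreasing, with $\omega(0+)=0$, such that for all $i$, $n$ and $\eta>0$,
\[
\|g_i(\cdot+\eta)-g_i\|_{L^1(\R)}\le\omega(\eta),\qquad\osc(\eta,m^n_i)\le\omega(\eta).
\]
Then $\osc(\eta,g_i*y)\le\omega(\eta)\|y\|_T$. Let $\cU=\sum_{k\ge0}G_1^{*k}$ be the renewal measure of class $1$, and define
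\[
\Lambda=c_0T\,\mathrm{Lip}(f)+2(1+c_0)\lceil T/t_*\rceil\max_ir_i+r_1\,\cU[0,T].
\]

A pair $(Q,R)$ that violates the constraint can be corrected causally. Let
\begin{equation}\label{viol}
\gamma(t)=\sup_{s\le t}\big(\xi(s)-\cL(Q+R)(s)\big)^+,\qquad F(t)=\int_{[0,t]}\gamma(t-s)\,\cU(ds).
\end{equation}
Then $F$ is nondecreasing and $F-g_1*F=\gamma$. Hence $(Q,R+Fe_1)$ is feasible for $\xi$. We call it the \emph{repair} of $(Q,R)$. It adds at most $r_1\cU[0,T]\gamma(T)\le\Lambda\gamma(T)$ to the cost.

\begin{lemma}\label{l:lim}
For every $\beta>0$, $\cE_\infty[\beta\|\xi\|_T]<\infty$ and $\lim_{\del\to0}\cE_\infty[\beta\,\osc(\del,\xi)]=0$.
\end{lemma}

\begin{proof}
We claim that $\int_0^T\|\kappa(t-u)-\kappa(s-u)\|^2du\le C(t-s)$ for $s<t$. The range $u\in[s,t]$ contributes at most $C(t-s)$, since $\kappa$ is bounded. For $u<s$, the first entries contribute at most $C\int(\bar G_i(s-u)-\bar G_i(t-u))du\le C(t-s)$. In the second entries, substitute $x=u-a$ and use $\int_{-\infty}^sg_i(u-x)\bar G_i(u-x)^{-2}du\le1/\bar G_i(s-x)$. This gives the bound
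\[
\la_i\int_{-\infty}^s\frac{(\bar G_i(s-x)-\bar G_i(t-x))^2}{\bar G_i(s-x)}dx\le\la_i(t-s),
\]
and proves the claim. In case (MD) the lemma now follows from the Cauchy--Schwarz inequality. In the other cases it follows from Kolmogorov's criterion, Fernique's theorem and dominated convergence.
\end{proof}

\subsection{A finite-stage game}

Fix $M>0$ and $\del=T/J$ with $J\in\mathbb N$, and let $t_j=j\del$. A \emph{plan} is a sequence $\nu_j=(q_j,\vr_j)$, $1\le j\le J$, with
\[
q_j\in\cX,\qquad0\le\vr_1\le\dots\le\vr_J\ \text{ in }\R^I,\qquad r\cdot\vr_J\le M.
\]
Let $(q^\del,\vr^\del)$ be the step function equal to $\nu_j$ on $(t_{j-1},t_j]$. Define
\[
\Phi(\xi,\nu)=\del\sum_jf(q_j)+r\cdot\vr_J+\Lambda\max_{1\le k\le J}\big(\xi(t_k)-\cL(q^\del+\vr^\del)(t_k)\big)^+.
\]
This function is convex in $\nu$. With $B=\max_iD_i+M/\min_ir_i$, put
\[
Z=T\max_\cX f+\Lambda(|D|+\|\xi\|_T),\qquad\Theta=\Lambda\,\osc(2\del,\xi)+3\Lambda IB\omega(\del)+2\del f(0).
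\]
Since $\cL\vr^\del\ge0$ and $\cL q^\del\ge-|D|$, we have
\begin{equation}\label{PhiZ}
\Phi(\xi,\nu)\le M+Z,\qquad\Phi(\xi,0)\le Z.
\end{equation}

In the limit model, $\xi(t_k)=m(t_k)+\sum_j\zeta_{j,k}$, where $\zeta_{j,k}$ is the part of the integral defining $\xi(t_k)$ that comes from $(t_{j-1},t_j]$. Thus $\zeta_j\in\R^J$, and $\zeta_{j,k}=0$ for $k<j$. Define a symmetric matrix $\Sigma_j$ by
\begin{equation}\label{Sig}
p\cdot\Sigma_jp=\int_{t_{j-1}}^{t_j}\Big\|\sum_{k\ge j}p_k\kappa(t_k-s)\Big\|^2ds.
\end{equation}
For Lipschitz $v:\R^J\to\R$, let $\cS_jv=\cJ_\infty[v(\zeta_j)]$. In case (MD),
\[
\cS_jv=\sup_p\big\{v(\Sigma_jp)-\tfrac12p\cdot\Sigma_jp\big\}.
\]
In the other cases, $\zeta_j$ is centered Gaussian with covariance $\Sigma_j$.

In the finite-stage game, $\nu_j$ is chosen after $\zeta_1,\dots,\zeta_j$ are observed. Regard $\Phi$ as a function $v_J$ of $(\zeta_1,\nu_1,\dots,\zeta_J,\nu_J)$. Define recursively
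\begin{equation}\label{dp}
\hat v_j=\min_{\nu_j}v_j,\qquad v_{j-1}=\cS_j\hat v_j,
\end{equation}
where $\cS_j$ acts on the variable $\zeta_j$. These functions are continuous, and are $\Lambda$-Lipschitz in each $\zeta_l$. The minima are over compact sets that depend continuously on $\vr_{j-1}$, so Borel minimizers exist. They define the \emph{optimal plan}. Denote the number $v_0$ by $v_{\del,M}$.

The perturbations in disjoint periods are independent in cases (RS) and (RN), and are chosen separately in case (MD). Hence backward induction gives
\begin{equation}\label{dplim}
\cJ_\infty[\Phi(\xi,\nu)]\ge v_{\del,M}
\end{equation}
whenever each $\nu_j$ is determined by $W$, or $w$, on $[0,t_j]$. Equality holds for the optimal plan.

\begin{proposition}\label{p:disc}
$V$ is finite, and $\lim_{M\to\infty}\limsup_{\del\to0}|v_{\del,M}-V|=0$.
\end{proposition}

The proof rests on two pathwise lemmas, which will also be applied to the queueing model.

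\begin{lemma}[Averaging]\label{l:av}
Let $\eps\in(0,\frac12)$, and let $(Q,R)$ be feasible for $\xi$. There is a plan $\nu$, with $\nu_j$ a measurable function of $(Q,R)$ on $[0,t_j]$, such that
\[
\Phi(\xi,\nu)\le(1-\eps)H(Q,R)+2\eps Z+(Z-\eps M)^++\Theta.
\]
\end{lemma}

\begin{proof}
Let $(q_j,\vr_j)$ be the average of $(Q,R)$ over $(t_{j-1},t_j]$. If $r\cdot\vr_j>M$ for some $j$, freeze $\vr$ from the first such $j$ on at its preceding value, with $\vr_0=0$. Call the resulting plan $\nu'$, and let $\nu=(1-2\eps)\nu'$. By convexity and \eqref{PhiZ},
\[
\Phi(\xi,\nu)\le(1-2\eps)\Phi(\xi,\nu')+2\eps Z.
\]
If $r\cdot R(T)>M$, then by \eqref{PhiZ} the right side is at most $(1-\eps)M+Z-\eps M$, and the claim follows.

Otherwise no freezing occurs, and $y=Q+R$ satisfies $0\le y_i\le B$. Let $y^\del$ and $g_i^\del$ be obtained from $y$ and $g_i$ by averaging over the intervals $(t_{j-1},t_j]$. Then
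\[
|g_i*(y_i-y_i^\del)(t_k)|=|(g_i-g_i^\del)*(y_i-y_i^\del)(t_k)|\le2B\omega(\del).
\]
Also $\osc(\del,g_i*y_i)\le B\omega(\del)$. Averaging the inequality $\xi\le\cL y$ over $(t_{k-1},t_k]$ therefore gives
\[
\xi(t_k)-\cL y^\del(t_k)\le\osc(\del,\xi)+3IB\omega(\del).
\]
With Jensen's inequality, this yields $\Phi(\xi,\nu')\le H(Q,R)+\Theta$.
\end{proof}

\begin{lemma}[Smoothing]\label{l:sm}
Given a plan $\nu$, let
\begin{equation}\label{sm}
(\theta,\vr)(t)=\frac1\del\int_{t-2\del}^{t-\del}(q^\del,\vr^\del)(s)ds.
\end{equation}
The components of this function start at zero and are $B/\del$-Lipschitz. On $[0,t_{k+1}]$ it depends only on $\nu_1,\dots,\nu_k$. If $\xi(0)\le0$, and $\gamma$ is defined by \eqref{viol} for the pair $(\theta,\vr)$, then
\[
H(\theta,\vr)+\Lambda\gamma(T)\le\Phi(\xi,\nu)+\Theta.
\]
\end{lemma}

\begin{proof}
Only the inequality needs proof. By Jensen's inequality,
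\[
H(\theta,\vr)\le\del\sum_jf(q_j)+r\cdot\vr_J+2\del f(0).
\]
Let $x$ be the maximum in the definition of $\Phi$, and $y^\del=q^\del+\vr^\del$. As $\cL$ commutes with time shifts, $\cL(\theta+\vr)(t)$ is the average of $\cL y^\del(s)$ over $s\in[t-2\del,t-\del]$. If such an $s$ lies in $(t_{k-1},t_k]$, then $|t-t_k|\le2\del$ and
\[
\cL y^\del(s)\ge\cL y^\del(t_k)-IB\omega(\del)\ge\xi(t_k)-x-IB\omega(\del).
\]
If $s\le0$, then $t\le2\del$ and $\cL y^\del(s)=0\ge\xi(0)$. Hence $\gamma(T)\le x+\osc(2\del,\xi)+IB\omega(\del)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:disc}]
Drop the subscript $\infty$. The functionals $\cJ\le\cE$ are monotone and convex, and vanish at zero. Apply Lemma \ref{l:av} to an arbitrary strategy. By convexity,
\begin{equation}\label{low}
\cJ[\Phi]\le\cJ[H]+\frac\eps3\Big(\cE[6Z]+\cE\Big[\frac3\eps(Z-\eps M)^+\Big]+\cE\Big[\frac3\eps\Theta\Big]\Big).
\end{equation}
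The left side is at least $v_{\del,M}$, by \eqref{dplim}. Let $\del\to0$, then $M\to\infty$, and then $\eps\to0$. Lemma \ref{l:lim} and \eqref{tail} give
\[
\limsup_{M\to\infty}\limsup_{\del\to0}v_{\del,M}\le V.
\]

Conversely, the repair of the smoothed optimal plan is a strategy. By Lemma \ref{l:sm} its cost is at most $\Phi+\Theta$. By \eqref{pert} and \eqref{PhiZ}, for $\eps\in(0,1)$,
\begin{equation}\label{up}
\cJ[\Phi+\Theta]\le\cJ[\Phi]+\eps\cE[2M+2Z]+\eps\cE[2\Theta/\eps].
\end{equation}
Here $\cJ[\Phi]=v_{\del,M}$. Letting $\del\to0$ and then $\eps\to0$ gives $V\le\liminf_{\del\to0}v_{\del,M}$ for every $M$. Finally, $v_{\del,M}\le\cE[Z]<\infty$, as is seen from the zero plan.
\end{proof}

\subsection{Proof of Theorem \ref{th:explicit}}

For bounded $y$, write $\Upsilon(y)=\int_0^Ty\,(m+\frac12\Sigma y)dt$. Completing the square gives
\begin{equation}\label{sq}
\sup_w\Big\{\int_0^Ty\xi\,dt-\tfrac12\|w\|_{L^2}^2\Big\}=\Upsilon(y).
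\end{equation}
Since $y^*\ge0$, Fubini's theorem and \eqref{ren} show that every feasible pair satisfies
\[
\int_0^Ty^*\xi\,dt\le\int_0^Ty^*\cL(Q+R)dt\le\int_0^Th\cdot(Q+R)dt\le H(Q,R).
\]
The last step uses $h_iT\le r_i$. Hence $V\ge\Upsilon(y^*)$.

For the reverse inequality, let $q$ be the unique bounded solution of
\[
q(t)=\Big(\xi(t)+\int_0^tg_{i^*(s)}(t-s)q(s)ds\Big)^+.
\]
It depends causally on $\xi$. By \eqref{gron}, the map $\xi\mapsto q$ is $c_0$-Lipschitz in $\|\cdot\|_T$. Let $\alpha^*[\xi]$ be the repair of the pair $((q\wedge\min_iD_i)e_{i^*},0)$. Then $H(\alpha^*[\xi])$ is Lipschitz in $\xi$. It is at most $C\|\xi\|_T\le C'(1+\|w\|_{L^2})$, with constants that do not depend on $D$. Thus the payoff is negative unless $\|w\|_{L^2}\le C''$. For such $w$, and for large $\min_iD_i$, we have $\alpha^*[\xi]=(Q,0)$ with $Q=qe_{i^*}$.

Fix such a $w$, and let $y$ solve
\[
y(t)=1_{\{q(t)>0\}}\Big(h_{i^*(t)}+\int_t^Tg_{i^*(t)}(s-t)y(s)ds\Big).
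\]
Successive approximation from zero shows that $0\le y\le y^*$. We have $\cL Q=\xi$ wherever $y>0$. So, by Fubini's theorem,
\[
\int_0^Ty\xi\,dt=\int_0^Ty\,\cL Q\,dt=\int_0^Th_{i^*(t)}q(t)dt=H(Q,0).
\]
By \eqref{sq}, the payoff is at most $\Upsilon(y)$. Since $\Sigma$ is symmetric and has nonnegative entries, every $y$ with $0\le y\le y^*$ satisfies
\[
\Upsilon(y^*)-\Upsilon(y)=\int_0^T(y^*-y)\big(m+\tfrac12\Sigma y^*+\tfrac12\Sigma y\big)dt\ge0.
\]
In particular, $\Upsilon(y^*)\ge\Upsilon(0)=0$. Hence the payoff of $\alpha^*$ never exceeds $\Upsilon(y^*)$. \qed

\section{Lower bound}\label{s4}

\begin{theorem}\label{th:lower}
In each of the three cases, $\liminf_{n\to\infty}V^n\ge V$.
\end{theorem}

Call a sequence of random variables $Y_n$ \emph{tame} if $\limsup_n\cE_n[\beta|Y_n|]<\infty$ for every $\beta>0$. Call it \emph{negligible} if $\cE_n[\beta|Y_n|]\to0$ for every $\beta>0$. Say that $Y_n\to0$ \emph{superexponentially} if $\PP(|Y_n|>\eta)^{1/b_n^2}\to0$ for every $\eta>0$. When $b_n\equiv1$, this is convergence in probability. The rules for working with these notions are in Lemma \ref{l:calc}. By Lemma \ref{l:arr}, $\|\tilde A^n\|_T$ is tame, and hence so is $\bar N^n/n$.

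The theorem will follow from two lemmas. The first is the analogue of Lemma \ref{l:lim}.

\begin{lemma}\label{l:tight}
For every $\beta>0$, with suprema taken over all admissible controls,
\[
\limsup_n\sup\cE_n[\beta\|\xi^n\|_T]<\infty,\qquad\lim_{\del\to0}\limsup_n\sup\cE_n[\beta\,\osc(\del,\xi^n)]=0.
\]
\end{lemma}

For the second, fix $\del=T/J$. Define the forecast revisions $\zeta^n_j=\zeta^{n,A}_j+\zeta^{n,S}_j\in\R^J$ as follows. Their components vanish for $k<j$, and for $k\ge j$,
\[
\zeta^{n,A}_{j,k}=\sum_i\int_{(t_{j-1},t_j]}\bar G_i(t_k-s)d\tilde A^n_i(s),\qquad
\zeta^{n,S}_{j,k}=\frac1{\ell_n}\sum_{\tau\le t_j}\big(\pi(t_j,t_k)-\pi(t_{j-1},t_k)\big).
\]
The last sum is over customers of all classes. The vector $\zeta^n_j$ is $\cF_{t_j}$-measurable. For a customer with $\tau>t_j$, the corresponding term would be zero. Therefore the sums telescope, and
\begin{equation}\label{tel}
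\xi^n(t_k)=m^n(t_k)+\sum_j\zeta^n_{j,k}.
\end{equation}
Let $\cG_t$ be $\cF_t$ enlarged by the first arrival epoch of each class after $t$. This is a filtration. The conditional versions of $\cE_n$ and $\cJ_n$ are obtained by replacing $\E$ with a conditional expectation.

\begin{lemma}\label{l:gauss}
Consider admissible controls such that
\begin{equation}\label{Rsmall}
|R^n(T)|/n\to0\quad\text{superexponentially.}
\end{equation}
For each $j$ and each $L>0$, the sequence $\zeta^n_j$ is tame, and
\[
\Delta^n_j:=\sup_{\mathrm{Lip}(v)\le L}\big|\cJ_n[v(\zeta^n_j)\,|\,\cG_{t_{j-1}}]-\cS_jv\big|
\]
is negligible.
\end{lemma}

\begin{proposition}\label{p:dp}
Assume \eqref{Rsmall}, and let $\nu^n$ be plans such that $\nu^n_j$ is $\cF_{t_j}$-measurable. Then
\[
\liminf_n\cJ_n[\Phi(\xi^n,\nu^n)]\ge v_{\del,M}.
\]
If $\nu^n$ is the optimal plan, evaluated at $\zeta^n_1,\zeta^n_2,\dots$, then the limit exists and equals $v_{\del,M}$.
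\end{proposition}

\begin{proof}
Let $v_j^n$ and $\hat v_j^n$ be the functions in \eqref{dp}, evaluated along $(\zeta^n,\nu^n)$. They are tame. We have $v^n_j\ge\hat v_j^n$, with equality for the optimal plan. By Lemma \ref{l:gauss} with $L=\Lambda$,
\[
\big|\cJ_n[\hat v_j^n\,|\,\cG_{t_{j-1}}]-v^n_{j-1}\big|\le\Delta^n_j.
\]
The tower property and Lemma \ref{l:calc}(iii) give $\cJ_n[\hat v^n_j]=\cJ_n[v^n_{j-1}]+o(1)$. Iterate this over $j$. Finally, by \eqref{tel}, $|\Phi(\xi^n,\nu^n)-v^n_J|\le\Lambda\|m^n-m\|_T\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
It suffices to consider controls for which $\cJ_n[H^n]$ converges to a finite limit along a subsequence. We work along that subsequence. If $|R^n(T)|>\eta n$, then $H^n\ge c\eta\sqrt n/b_n$, which tends to infinity. Hence Chebyshev's inequality gives \eqref{Rsmall}.

Apply Lemma \ref{l:av} to the pair $(\tilde Q^n,\tilde R^n)$, which is feasible for $\xi^n$. This gives adapted plans for which \eqref{low} holds, with $\cJ_n$, $\cE_n$ and $\xi^n$ in place of $\cJ$, $\cE$ and $\xi$. By Proposition \ref{p:dp}, the lower limit of its left side is at least $v_{\del,M}$. Let $n\to\infty$, $\del\to0$, $M\to\infty$ and $\eps\to0$, in this order. Lemma \ref{l:tight}, \eqref{tail} and Proposition \ref{p:disc} give $\lim_n\cJ_n[H^n]\ge V$.
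\end{proof}

\subsection{Proof of Lemma \ref{l:tight}}

The functions $m^n$ are equicontinuous and uniformly bounded, and the term $\cL\tilde A^n$ is covered by Lemma \ref{l:arr}. It remains to treat $\tilde\Xi^n_i$. We drop the indices $i$ and $n$, and put $Y=1+\|\tilde A^n\|_T$.

\medskip\noindent{\bf Step 1 (Increments).}
In \eqref{Gam}, write $K(t)=\la^nt+\ell(\tilde A-\tilde Q)(t)-R(t)$. The function $g*R$ is nondecreasing, and $\tilde Q$ is bounded. So, under any control, for $0\le t-s\le\eta$,
\begin{equation}\label{dG}
0\le\Gamma(t)-\Gamma(s)\le Cn\eta+C\ell\,\omega(\eta)Y.
\end{equation}
By (P) with $u=0$, $N(t)-N(s)$ is a sum of Bernoulli variables whose successive conditional means add up to $\Gamma(t)-\Gamma(s)$. Since $e^{-\vartheta}-1+\vartheta\le\vartheta^2$ for $|\vartheta|\le1$, we obtain
\begin{equation}\label{mart}
\E\exp\big\{\vartheta(\Xi(t)-\Xi(s))-\vartheta^2(\Gamma(t)-\Gamma(s))\big\}\le1,\qquad|\vartheta|\le1.
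\end{equation}

\noindent{\bf Step 2 (Chaining).}
Let $\eta_k=T2^{-k}$ and $\vartheta_k=2^{k/2}b/\sqrt n$. Let $k_n$ be the largest $k$ with $\vartheta_k\le1$, so that $k_n\to\infty$. For $k\le k_n$, define
\[
U_k=b^{-2}\max\big\{\vartheta_k|\Xi(t)-\Xi(s)|-\vartheta_k^2(\Gamma(t)-\Gamma(s))\big\}^+,
\]
the maximum being over the $2^k$ dyadic intervals $[s,t]$ of length $\eta_k$. By \eqref{mart},
\[
\cE_n[U_k]\le\log(1+2^{k+1})\le k+2.
\]
We have $\vartheta_k\ell=2^{k/2}b^2$ and $\vartheta_kn\eta_k/\ell=T2^{-k/2}$. So, by \eqref{dG}, on each of these intervals
\[
|\tilde\Xi(t)-\tilde\Xi(s)|\le2^{-k/2}(U_k+C)+C\vartheta_k\omega(\eta_k)Y.
\]
Both $\Gamma$ and $N$ are nondecreasing. Hence, within an interval $[s,t]$ of level $k_n$, the process $\Xi$ differs from $\Xi(s)$ by at most $|\Xi(t)-\Xi(s)|+\Gamma(t)-\Gamma(s)$. Here \eqref{dG} applies, with $n\eta_{k_n}/\ell\le C2^{-k_n/2}$. Summing over the levels, and using $\sum_{k\le k_n}\vartheta_k\le4$, we get for $k_0\le k_n$
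\[
\osc(\eta_{k_0},\tilde\Xi)\le C\sum_{k=k_0}^{k_n}2^{-k/2}(U_k+1)+C\omega(\eta_{k_0})Y.
\]
Given $\beta$, take $k_0$ so large that the coefficients on the right, multiplied by $\beta$, add up to at most one. By convexity,
\[
\cE_n[\beta\,\osc(\eta_{k_0},\tilde\Xi)]\le C\beta\sum_{k\ge k_0}2^{-k/2}(k+3)+C\beta\omega(\eta_{k_0})\cE_n[Y].
\]
This proves the second assertion.

\medskip\noindent{\bf Step 3 (The supremum).}
Fix $t$. Use \eqref{mart} with $s=0$ and $\vartheta=\pm2\beta b/\sqrt n$. The Cauchy--Schwarz inequality and the bound $\Gamma\le\bar N$ give, for large $n$,
\[
\cE_n[\beta|\tilde\Xi(t)|]\le\log2+\tfrac12\cE_n[4\beta^2\bar N/n].
\]
The right side is bounded in $n$. Applying this at the points of a fixed, sufficiently fine grid, and using Step 2, proves the first assertion. \qed

\subsection{Proof of Lemma \ref{l:gauss}}

Fix $j$ and $p\in\R^J$. Write $u=t_{j-1}$, $u'=t_j$ and $\phi_i(s)=\sum_{k\ge j}p_k\bar G_i(t_k-s)$. By \eqref{Sig}, $p\cdot\Sigma_jp=s_A+s_S$, where
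\[
s_A=\sum_i\la_i\sigma_i^2\int_u^{u'}\phi_i(s)^2ds,\qquad
s_S=\sum_i\la_i\int_u^{u'}\!\!\int_0^\infty\frac{\phi_i(t-a)^2}{\bar G_i(a)^2}g_i(a)\,da\,dt.
\]

\noindent{\bf Step 1 (The service part).}
Only customers with $\tau\le u'$ and $\tau+S>u$ contribute to $p\cdot\zeta^{n,S}_j$. A class-$i$ customer of this kind contributes $\chi/\ell_n$, where
\[
\chi=\frac{\phi_i(\tau)}{\bar G_i(u'-\tau)}\Big(1_{\{\tau+S>u'\}}-\frac{\bar G_i(u'-\tau)}{\bar G_i(u-\tau)}\Big),\qquad|\chi|\le|p|.
\]
Under the conditional law in (P), $\chi$ has mean zero. Its variance is $\mathsf v_i(\tau)$, where $\mathsf v_i$ is a bounded continuous function on $(-\infty,u']$. This function vanishes where $\bar G_i(u'-s)=0$, and elsewhere
\[
\mathsf v_i(s)\bar G_i(u-s)=\phi_i(s)^2\Big(\frac1{\bar G_i(u'-s)}-\frac1{\bar G_i(u-s)}\Big)=\phi_i(s)^2\int_u^{u'}\frac{g_i(t-s)}{\bar G_i(t-s)^2}dt.
\]
Consequently,
\begin{equation}\label{sS}
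\sum_i\la_i\int_{-\infty}^{u'}\mathsf v_i(s)\bar G_i(u-s)ds=s_S.
\end{equation}
Let $\Psi^n$ be $b_n^{-2}$ times the sum, over the contributing customers, of the logarithms of the conditional means of $\exp(b_n\chi/\sqrt n)$. By (P),
\begin{equation}\label{one}
\E\big[e^{b_n^2(p\cdot\zeta^{n,S}_j-\Psi^n)}\,\big|\,\cF_u,A^n\big]=1.
\end{equation}
Taylor's formula gives
\[
\Psi^n=\frac1{2n}\sum_{\tau\le u'}\mathsf v_i(\tau)1_{\{\tau+S>u\}}+O\Big(\frac{b_n}{\sqrt n}\cdot\frac{\bar N^n}n\Big),
\]
where $i$ is the class of the customer. In particular, $\Psi^n$ is tame. By \eqref{one} and convexity, $\cE_n[\frac12p\cdot\zeta^{n,S}_j]\le\frac12\cE_n[\Psi^n]$. As $p$ is arbitrary, $\zeta^{n,S}_j$ is tame. So is $\zeta^{n,A}_j$, since it is bounded by $C\|\tilde A^n\|_T$.

\medskip\noindent{\bf Step 2 (The variance does not depend on the control).}
We show that $\Psi^n-s_S/2$ is negligible. By tameness, it suffices to prove superexponential convergence. The remainder term above causes no difficulty.

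In the sum, replace the indicator by $\pi(0,u)$ for each customer with $\tau\le u$. By (P) at time zero, the change is $1/(2n)$ times a martingale with bounded increments and at most $\bar N^n$ steps. Conditionally on $A^n$, Azuma's inequality bounds the probability that the change exceeds $\eta$ by $2e^{-c\eta^2n^2/\bar N^n}$. Since $\bar N^n/n$ is tame and $n/b_n^2\to\infty$, the change tends to zero superexponentially. What remains is one half of
\[
\sum_i\Big[\frac1n\sum_l\mathsf v_i(-a^n_{i,l})\frac{\bar G_i(u+a^n_{i,l})}{\bar G_i(a^n_{i,l})}+\frac1n\int_{(0,u']}\mathsf v_i(s)\bar G_i(u-s)dK^n_i(s)\Big].
\]
By Assumption \ref{as}(iv), the first term converges to $\la_i\int_{-\infty}^0\mathsf v_i(s)\bar G_i(u-s)ds$. Indeed, the summand is a bounded function of the age, continuous on $\{\bar G_i>0\}$. Next, $K^n=A^n-R^n-Q^n$, and $|Q^n|\le\ell_n|D|=o(n)$. So \eqref{Rsmall} implies that $\sup_{t\le T}|K^n_i(t)/n-\la_it|\to0$ superexponentially. The integrand in the second term is continuous. Hence that term converges superexponentially to $\la_i\int_0^{u'}\mathsf v_i(s)\bar G_i(u-s)ds$. Now apply \eqref{sS}.

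\medskip\noindent{\bf Step 3 (The arrival part).}
Let $u_i$ be the first class-$i$ arrival epoch after $u$, and put $\hat A^n_i(t)=\tilde A^n_i(u_i+t)-\tilde A^n_i(u_i)$. Then $\hat A^n$ has the law of $\tilde A^n$ and is independent of $\cG_u$. Consider
\[
\sup_{t\le\del}\big|\tilde A^n_i(u+t)-\tilde A^n_i(u)-\hat A^n_i(t)\big|.
\]
This sequence is tame. Let $\eta\in(0,1)$. On $\{u_i\le u+\eta\}$, it is at most twice the $\eta$-oscillation of $\tilde A^n_i$ over $[0,T+1]$. On the complement, $2\|\tilde A^n_i\|_{T+1}\ge\eta\la^n_i/\ell_n\to\infty$. By Lemma \ref{l:arr}, the sequence is therefore negligible.

Each $\phi_i$ is continuous and of bounded variation. Integrating by parts, we see that $p\cdot\zeta^{n,A}_j$ differs negligibly from $\sum_i\int_0^\del\phi_i(u+t)d\hat A^n_i(t)$. Lemmas \ref{l:calc}(iii) and \ref{l:arr} now show that $\cE_n[p\cdot\zeta^{n,A}_j\,|\,\cG_u]-s_A/2$ is negligible.

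By \eqref{one}, $\cE_n[p\cdot\zeta^n_j-\Psi^n\,|\,\cG_u]=\cE_n[p\cdot\zeta^{n,A}_j\,|\,\cG_u]$. Step 2 and Lemma \ref{l:calc}(iii) thus yield, for every $p$,
\begin{equation}\label{mgf}
\cE_n[p\cdot\zeta^n_j\,|\,\cG_u]-\tfrac12p\cdot\Sigma_jp\to0\quad\text{superexponentially.}
\end{equation}

\noindent{\bf Step 4 (From linear to Lipschitz functions).}
Enumerate the rational vectors as $p^1,p^2,\dots$, and fix $\eta>0$. We claim that there is an integer $k$ with the following property. If $n\ge k$, and a random vector $z$ satisfies
\[
\big|\cE_n[p^l\cdot z]-\tfrac12p^l\cdot\Sigma_jp^l\big|\le1/k\quad\text{for all }l\le k,
\]
then $|\cJ_n[v(z)]-\cS_jv|\le\eta$ for every $L$-Lipschitz $v$.

Suppose not, and take counterexamples $(n_k,z_k,v_k)$ with $v_k(0)=0$. Along a subsequence, $v_k\to v$ locally uniformly, and then $\cS_jv_k\to\cS_jv$. The convex functions $p\mapsto\cE_{n_k}[p\cdot z_k]$ converge to $\frac12p\cdot\Sigma_jp$ on a dense set, hence everywhere. In particular, $z_k$ is tame. In case (MD), the G\"artner--Ellis theorem and Varadhan's lemma \cite[Theorems 2.3.6 and 4.3.1]{DZ} give $\cJ_{n_k}[v_k(z_k)]\to\cS_jv$. In the other cases, $z_k$ converges in law to $\zeta_j$, and uniform integrability gives the same limit. This contradiction proves the claim.

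Apply the claim to the conditional law of $\zeta^n_j$ given $\cG_u$. By \eqref{mgf}, $\Delta^n_j\to0$ superexponentially. Moreover, $\Delta^n_j\le\cE_n[L|\zeta^n_j|\,|\,\cG_u]+C$, which is tame. Hence $\Delta^n_j$ is negligible. \qed

\section{A nearly optimal policy}\label{s5}

Fix $\del$ and $M$, and let $n$ be so large that $\ell_n\min_iD_i\ge1$. At each time $t_j$, the controller selects an $\cF_{t_j}$-measurable term $\nu_j$ of a plan. It then forms $(\theta,\vr)$ by \eqref{sm}. By Lemma \ref{l:sm}, these functions are known when they are needed. The plan is implemented by three rules, applied in the order listed.

\medskip\noindent{\it Planned rejections.}
Let $P_i(t)$ be the number of planned class-$i$ rejections by time $t$. A class-$i$ customer arriving at time $t$ is rejected if $P_i(t-)+1\le\ell_n\vr_i(t)$. Otherwise it joins the queue.

\medskip\noindent{\it Service.}
Class $i$ is \emph{eligible} if $Q^n_i\ge\max\{1,\ell_n\theta_i(t)\}$. As long as there are both a free server and an eligible class, a customer of the eligible class with the smallest index begins service.

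\medskip\noindent{\it Forced rejections.}
If, after these moves, $Q^n_i>\ell_nD_i$, the class-$i$ customer that has just arrived is rejected.

\medskip
This is an admissible control. Denote by $U^n(\del,M)$ the control obtained when $\nu$ is the optimal plan of \eqref{dp}, evaluated at the observed revisions $\zeta^n_j$.

\begin{theorem}\label{th:upper}
In each of the three cases, under $U^n(\del,M)$,
\[
\limsup_{M\to\infty}\limsup_{\del\to0}\limsup_{n\to\infty}\cJ_n[H^n]\le V.
\]
Consequently, $U^n(\del_n,M_n)$ is AO for suitable sequences $\del_n\to0$ and $M_n\to\infty$.
\end{theorem}

\begin{lemma}\label{l:impl}
For fixed $\del$ and $M$ there is a negligible sequence $\eps_n$ such that, for any adapted plan implemented as above,
\[
H^n\le\Phi(\xi^n,\nu)+\Theta+C\eps_n,
\]
where $\Theta$ is computed from $\xi^n$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{th:upper} and \ref{th:main}]
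By Lemmas \ref{l:impl} and \ref{l:tight} and \eqref{PhiZ}, $H^n$ is tame. Hence so is $\tilde R^n(T)$, and \eqref{Rsmall} holds. Proposition \ref{p:dp} gives $\cJ_n[\Phi(\xi^n,\nu)]\to v_{\del,M}$. The term $C\eps_n$ can be dropped, by Lemma \ref{l:calc}(iii). Now use \eqref{up} for the $n$-th system, and let $n\to\infty$, $\del\to0$ and $\eps\to0$. Since Lemma \ref{l:tight} is uniform over controls,
\[
\limsup_{\del\to0}\Big(\limsup_{n\to\infty}\cJ_n[H^n]-v_{\del,M}\Big)\le0.
\]
Proposition \ref{p:disc} gives the inequality in Theorem \ref{th:upper}. Together with Theorem \ref{th:lower}, this proves Theorem \ref{th:main}. The sequences $\del_n$ and $M_n$ are obtained by a diagonal argument.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:impl}]
Write $\tilde P=P/\ell_n$, and let $F=\tilde R^n-\tilde P$ be the scaled number of forced rejections.

\medskip\noindent{\bf Step 1 (The targets are reached).}
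Define
\[
\eps_n=\frac1{\ell_n}+\max_i\sup_{0\le s\le t\le T}\Big\{\frac{2B}\del(t-s)-\frac{A^n_i(t)-A^n_i(s)}{\ell_n}\Big\}.
\]
Recall that $\la_i^n/\ell_n\to\infty$. Fix $\eta>0$, and treat the cases $t-s\le\eta$ and $t-s>\eta$ separately. For large $n$, the supremum is at most
\[
\osc(\eta,\tilde A^n_i)+\big(2\|\tilde A^n_i\|_T-\eta\la^n_i/(2\ell_n)\big)^+.
\]
Thus $\eps_n$ is negligible, by Lemma \ref{l:arr} and \eqref{tail}. We claim that on $[0,T]$,
\begin{equation}\label{track}
\vr_i-\eps_n\le\tilde P_i\le\vr_i,\qquad\tilde Q^n_i\ge\theta_i-2\eps_n.
\end{equation}

The bound $\tilde P_i\le\vr_i$ is built into the policy. Given $t$, let $s\le t$ be the last time at which a class-$i$ arrival escaped planned rejection, or $s=0$ if there is none. Then $\tilde P_i(s)\ge\vr_i(s)-1/\ell_n$, and every class-$i$ arrival in $(s,t]$ increases $P_i$. As $\vr_i$ is $B/\del$-Lipschitz, we get $\tilde P_i(t)\ge\vr_i(t)-\eps_n$.

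Next, let $s\le t$ be the last time of a class-$i$ service entry or forced rejection, or $s=0$ if there is none. Then $\tilde Q^n_i(s)\ge\theta_i(s)-1/\ell_n$. During $(s,t]$, the queue $Q^n_i$ grows by the number of arrivals less the number of planned rejections. The latter is at most $\ell_n(\vr_i(t)-\vr_i(s)+\eps_n)$. This gives the last inequality in \eqref{track}.

\medskip\noindent{\bf Step 2 (The excess and the forced rejections).}
Let $E_i=(\tilde Q^n_i-\theta_i)^+$. Let $\gamma$ be given by \eqref{viol} for $\xi^n$ and $(\theta,\vr)$, and put $x=\gamma(T)+3I\eps_n$. By \eqref{track},
\[
\tilde Q^n+\tilde P=\theta+\vr+E-d,\qquad\text{where }0\le d_i\le3\eps_n.
\]
If a server is free at time $t$, then no class is eligible. In this case $E(t)=0$, and no forced rejection occurs at $t$. If all servers are busy at $t$, then \eqref{bal} gives
\begin{equation}\label{busy}
\cL(E+F)(t)=\xi^n(t)-\cL(\theta+\vr)(t)+\cL d(t)\le x.
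\end{equation}
Since $\cL F\ge0$, in both cases $|E(t)|\le x+\sum_ig_i*E_i(t)$. By \eqref{gron}, $\|E\|_T\le c_0x$.

Now let $t$ be the time of a forced rejection. Then \eqref{busy} holds. We have $\sum_ig_i*E_i(t)\le c_0x$, by the weighted bound that proves \eqref{gron}. Therefore
\[
\tfrac12|F(t)-F((t-t_*)-)|\le\sum_i\int_{[0,t]}\bar G_i(t-s)dF_i(s)=\cL F(t)\le(1+c_0)x.
\]
Cover $[0,T]$ by $\lceil T/t_*\rceil$ intervals of length $t_*$, and apply this at the last forced rejection in each. We get
\[
|F(T)|\le2(1+c_0)\lceil T/t_*\rceil x.
\]

Finally, $|\tilde Q^n-\theta|\le c_0x+2I\eps_n$ and $\tilde P\le\vr$. By the choice of $\Lambda$,
\[
H^n\le H(\theta,\vr)+\Lambda\gamma(T)+C\eps_n.
\]
Lemma \ref{l:sm} completes the proof.
\end{proof}

When the game has the explicit solution, the recursion \eqref{dp} is not needed. By \eqref{bal}, the controller can compute $\xi^n$ from the numbers of customers in service, waiting and rejected. It can therefore apply the strategy $\alpha^*$ of Section \ref{s3} to $\xi^n$.

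\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{th:explicit}, implement the plan that Lemma \ref{l:av} produces from $\alpha^*[\xi^n]$. Then
\[
\limsup_{\eps\to0}\limsup_{M\to\infty}\limsup_{\del\to0}\limsup_{n\to\infty}\cJ_n[H^n]\le V.
\]
\end{corollary}

\begin{proof}
As in the proof of Theorem \ref{th:upper}, condition \eqref{Rsmall} holds. By Lemma \ref{l:impl}, \eqref{up} and \eqref{low}, it suffices to show that
\[
\cJ_n[H(\alpha^*[\xi^n])]\to\cJ_\infty[H(\alpha^*[\xi])],
\]
for the right side equals $V$. The function $H(\alpha^*[\,\cdot\,])$ is Lipschitz. Replace $\xi^n$ and $\xi$ by the step functions formed from their values on a grid. By Lemmas \ref{l:lim} and \ref{l:tight} and \eqref{pert}, the resulting errors vanish with the mesh. For a fixed grid, convergence follows from the induction in Proposition \ref{p:dp}, with no minimization.
\end{proof}

\appendix
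\section{Appendix}

\subsection{On the functionals $\cE_n$ and $\cJ_n$}

For $n\le\infty$, the functionals $\cJ=\cJ_n$ and $\cE=\cE_n$ are monotone and convex, commute with the addition of constants, vanish at zero, and satisfy $\cJ\le\cE$. For $\eps\in(0,1)$, convexity gives
\[
\cJ[Y+Y']-\cJ[Y]\le\eps\big(\cJ[Y+Y'/\eps]-\cJ[Y]\big),\qquad-\cJ[Y]\le\cJ[-Y]\le\tfrac12\cE[2|Y|].
\]
One more use of convexity yields
\begin{equation}\label{pert}
\cJ[Y+Y']\le\cJ[Y]+\eps\cE[2|Y|]+\eps\cE[2|Y'|/\eps].
\end{equation}
For finite $n$, the same holds for the conditional functionals. Also, for $n\le\infty$,
\begin{equation}\label{tail}
\cE[(Y-x)^+]\le e^{\cE[Y]-x}\qquad\text{whenever }x\ge\cE[Y].
\end{equation}
In the game the left side is zero. Otherwise \eqref{tail} follows from $e^{y^+}\le1+e^y$ and $b_n\ge1$.

\begin{lemma}\label{l:calc}
(i) Tame sequences and negligible sequences each form a vector space. A sequence is negligible if and only if it is tame and tends to zero superexponentially.

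(ii) If $Y_n$ is tame, or negligible, then so is $\cE_n[|Y_n|\,|\,\cG^n]$, for any $\sigma$-fields $\cG^n$.

(iii) If $Y_n$ is tame and $Y_n'$ is negligible, then $\cJ_n[Y_n+Y'_n\,|\,\cG^n]-\cJ_n[Y_n\,|\,\cG^n]$ is negligible. The same holds with $\cE_n$ in place of $\cJ_n$.
\end{lemma}

\begin{proof}
(i) The first statement follows from convexity. The second follows from Chebyshev's inequality and the bound
\begin{equation}\label{cs}
\E e^{b_n^2\beta|Y_n|}\le e^{b_n^2\beta\eta}+\PP(|Y_n|>\eta)^{1/2}\big(\E e^{2b_n^2\beta|Y_n|}\big)^{1/2}.
\end{equation}

(ii) For $\beta\ge1$ we have $\beta\cE_n[|Y_n|\,|\,\cG^n]\le\cE_n[\beta|Y_n|\,|\,\cG^n]$. Now use the tower property.

(iii) Apply \eqref{pert} in both directions. By (ii), the absolute value of the difference is at most $\eps Y_n''$ plus a negligible sequence, where $Y_n''\ge0$ is tame and does not depend on $\eps$. For $\beta\eps\le1$ we have $\cE_n[\beta\eps Y_n'']\le\beta\eps\cE_n[Y_n'']$. Let $\eps\to0$.
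\end{proof}

\subsection{On the arrival processes}

We use two known results, valid under Assumption \ref{as} on any finite interval, in the Skorohod topology. If $b_n\equiv1$, then $\tilde A^n_i$ converges in law to a centered Brownian motion with variance parameter $\la_i\sigma_i^2$ \cite[Theorem 14.6]{Bil}. If $b_n\to\infty$, then $\tilde A^n_i$ satisfies a large deviation principle with speed $b_n^2$. Its good rate function is $(2\la_i\sigma_i^2)^{-1}\int\dot\psi^2dt$ for absolutely continuous $\psi$ with $\psi(0)=0$, and is infinite otherwise (\cite{PW}; see also \cite[Proposition 2.1]{AC2}).

\begin{lemma}\label{l:arr}
For every $T>0$, the sequence $\|\tilde A^n\|_T$ is tame, and
\[
\lim_{\del\to0}\limsup_n\cE_n[\beta\,\osc(\del,\tilde A^n)]=0\qquad\text{for all }\beta>0.
\]
If the functions $\phi_i$ are continuous and of bounded variation, then
\[
\cE_n\Big[\sum_i\int_0^T\phi_i\,d\tilde A^n_i\Big]\to\frac12\sum_i\la_i\sigma_i^2\int_0^T\phi_i^2dt.
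\]
\end{lemma}

\begin{proof}
Drop the index $i$, and let $S_k=\sum_{l\le k}(1-\IA(l))$. Then
\[
S_{A^n(t)+1}-1\le A^n(t)-\la^nt\le S_{A^n(t)}.
\]
Since $\PP(A^n(T)\ge k)\le e^{\la^nT}(\E e^{-\IA(1)})^k$, there is an integer $L$ such that this probability is at most $e^{-ck}$ for all $k\ge Ln$. Put $\vartheta=\beta b_n/\sqrt n$, which tends to zero. For large $n$, the event $\{A^n(T)\ge Ln\}$ therefore contributes a bounded amount to $\E\exp(\vartheta\ell_n\|\tilde A^n\|_T)$. By Doob's inequality and Assumption \ref{as}(i), its complement contributes at most
\[
\E\exp\Big(\vartheta+\vartheta\max_{k\le Ln}|S_k|\Big)\le Ce^{Cn\vartheta^2}=Ce^{C\beta^2b_n^2}.
\]
This proves tameness.

The cited results imply that $\lim_{\del\to0}\limsup_n\PP(\osc(\del,\tilde A^n)>\eta)^{1/b_n^2}=0$ for every $\eta>0$. The second assertion now follows from \eqref{cs}. After integration by parts, the integral in the last assertion is a continuous function of the path, bounded by $C\|\tilde A^n\|_T$. That assertion thus follows from Varadhan's lemma if $b_n\to\infty$, and from uniform integrability if $b_n\equiv1$.
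\end{proof}

\end{document}
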